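\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\fdd}{~{\overset{{\rm f.d.d.}}\longrightarrow}~}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Intermediate levels of nested occupancy scheme: a short proof]{A short proof of the central limit theorem for intermediate levels of nested occupancy scheme generated by stick-breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a nested occupancy scheme generated by stick-breaking, $n$ balls descend through a tree of boxes whose random weights come from repeatedly breaking a unit stick. Let $K_n(j)$ count the boxes of level $j$ that receive a ball. Iksanov, Marynych and Samoilenko proved a multidimensional central limit theorem for $(K_n(\lfloor j_nu\rfloor))_{u>0}$ when $j_n\to\infty$ and $j_n=o((\log n)^{1/2})$. We give a short, self-contained proof of their theorem. A symmetry argument determines the ratio of the mean counting functions of two consecutive levels up to a bounded error, and this suffices to reduce $K_n(j)$ to a weighted sum of independent random variables. With the normalization written in terms of the mean counting function, the same proof covers all $j_n\to\infty$ with $j_n=o(\log n)$, under the same moment assumptions.
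\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Karlin's occupancy scheme \cite{Karlin} balls are thrown independently into infinitely many boxes. The nested scheme in random environment, studied in \cite{Bertoin, BDI, GI, IMS} among other papers, divides each box at random into smaller boxes, divides these again, and follows the same balls through all the levels. We begin with its definition.

Let $W_1,W_2,\ldots$ be independent and distributed as a random variable $W$ with values in $(0,1)$. The {\it stick-breaking} probabilities are
\begin{equation}\label{stick}
P_r:=W_1\cdots W_{r-1}(1-W_r),\quad r\in\mn.
\end{equation}
Boxes are labelled by finite words $v$ over the alphabet $\mn$, and the length $|v|$ is called the level, or generation, of the box. Attach to the boxes independent copies $(P_r(v))_{r\in\mn}$ of the sequence \eqref{stick}, and define weights by $P(\varnothing):=1$ and $P(vr):=P(v)P_r(v)$. Given the weights, $n$ balls start in the box $\varnothing$ and move independently, a ball in $v$ passing to $vr$ with probability $P_r(v)$. Thus each ball visits $v$ with conditional probability $P(v)$. We write $K_n(j)$ for the number of boxes of level $j$ visited by at least one ball. The first level on its own is the Bernoulli sieve of \cite{Gnedin}.

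Fixed levels were analyzed in \cite{GI}, and levels of order $\log n$ in \cite{Bertoin, IM}. Between them lie the {\it intermediate} levels, for which $j=j_n\to\infty$ and $j_n=o(\log n)$. Buraczewski, Dovgay and Iksanov \cite{BDI} obtained a central limit theorem in all intermediate levels for uniform $W$, and in the levels $j_n=o((\log n)^{1/3})$ for more general $W$. Iksanov, Marynych and Samoilenko \cite{IMS} enlarged the latter range to $j_n=o((\log n)^{1/2})$. Subsequent articles deal with the underlying means \cite{BIMR, BIM} and with heavy tails \cite{BI, IMR}.

The aim of this note is a simple proof of the main theorem of \cite{IMS}. Let $V_k(t)$ be the mean number of boxes of level $k$ with weight at least $e^{-t}$. The argument of \cite{IMS}, which is also followed in \cite{IMR}, compares $V_k(t)$ with a multiple of $t^k$ and carries the remainders, which are binomial sums, through a long variance computation. It further uses a functional limit theorem from \cite{AIM}, a moment bound from \cite{GI}, Skorokhod's representation, a truncation argument and estimates of key renewal type.

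We compare $V_k$ with $V_{k-1}$ instead. Lemma \ref{lem:ratio} shows in a few lines that their ratio is $t/(k\,\me|\log W|)+O(1)$, uniformly in $k$ and $t$. The variance computation then shrinks to one application of the Cauchy--Schwarz inequality and an induction, and the Gaussian limit comes from a weighted sum of independent random variables. None of the tools listed above is needed. From renewal theory we take only Wald's identity and Lorden's inequality. Moreover, the condition $j_n=o((\log n)^{1/2})$ enters only in the last step, where the normalization is made explicit. We therefore also obtain a central limit theorem in all intermediate levels, which to our knowledge was available only for uniform $W$.

Several ingredients are not new. Conditioning on the first generation and the resulting variance recursion come from \cite{BDI, IK, IMS}. Inequality \eqref{lorden} and the box-by-box comparison in Section \ref{sec:final} are as in \cite{BDI, IMS}. Fluctuations of a fixed generation are controlled by those of the first one in \cite{GI}. The symmetry behind Lemma \ref{lem:ratio} is the one familiar from size-biasing a sum of independent identically distributed variables. Lemma \ref{lem:power} imitates the proof of the converse half of Karamata's theorem \cite[Section 1.6]{BGT}, and Lemma \ref{lem:first} is a variant of the classical approximation of a renewal process by Wald's martingale. Everything we use from this list is proved below.

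\section{Main results}\label{sec:results}

Let $\rho_j(x)$ be the number of boxes $v$ with $|v|=j$ and $P(v)\geq 1/x$. The symbol ${\overset{{\rm f.d.d.}}\longrightarrow}$ stands for weak convergence of finite-dimensional distributions, and $B$ is a standard Brownian motion. Throughout the paper we assume that
\begin{equation}\label{assume}
\sigma^2:=\Var(\log W)\in(0,\infty)\quad\text{and}\quad \me|\log(1-W)|<\infty,
\end{equation}
and we put $\mu:=\me|\log W|$. The distribution of $|\log W|$ may be lattice. The first result is Theorem 2.1 of \cite{IMS}.

\begin{thm}\label{thm:IMS}
Suppose that \eqref{assume} holds and that positive numbers $j_n$ satisfy $j_n\to\infty$ and $j_n=o((\log n)^{1/2})$. Then, as $n\to\infty$,
\[
\Bigg(\frac{\lfloor j_n\rfloor^{1/2}(\lfloor j_n u\rfloor-1)!\big(K_n(\lfloor j_n u\rfloor)-\me \rho_{\lfloor j_n u\rfloor}(n)\big)}{(\sigma^2 \mu^{-2\lfloor j_n u\rfloor-1} (\log n)^{2\lfloor j_n u\rfloor-1})^{1/2}}\Bigg)_{u>0}\fdd\Bigg(\int_{[0,\,\infty)}e^{-uy}\dd B(y)\Bigg)_{u>0}.
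\]
\end{thm}

We obtain it as a special case of the following statement.

\begin{thm}\label{thm:all}
Suppose that \eqref{assume} holds and that positive numbers $j_n$ satisfy $j_n\to\infty$ and $j_n=o(\log n)$. Then, as $n\to\infty$,
\[
\Bigg(\frac{K_n(\lfloor j_n u\rfloor)-\me \rho_{\lfloor j_n u\rfloor}(n)}{(\sigma^2\mu^{-3}j_n^{-1}\log n)^{1/2}\,\me\rho_{\lfloor j_n u\rfloor-1}(n)}\Bigg)_{u>0}\fdd\Bigg(\int_{[0,\,\infty)}e^{-uy}\dd B(y)\Bigg)_{u>0}.
\]
\end{thm}

\begin{rem}
For integer $j_n$, Theorem \ref{thm:all} and Lemma \ref{lem:ratio} give $K_n(j_n)/\me\rho_{j_n}(n)\to1$ in probability in all intermediate levels. Hence the phase transitions conjectured in the introduction of \cite{IMS} are a question about the deterministic quantity $\me\rho_{j_n}(n)$ alone. We do not pursue that question here; see \cite{BIMR, BIM} for results under additional assumptions.
\end{rem}

\section{Limit theorems for a branching random walk}\label{sec:brw}

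We pass to the logarithmic scale. Put $\xi_r:=|\log W_r|$, $\eta_r:=|\log(1-W_r)|$, $S_0:=0$ and $S_r:=\xi_1+\cdots+\xi_r$. Then $T_r:=-\log P_r=S_{r-1}+\eta_r$. We identify $(P_r)_{r\in\mn}$ with $(P_r(\varnothing))_{r\in\mn}$. The numbers $-\log P(v)$ are the positions in a branching random walk with first generation $(T_r)_{r\in\mn}$. For integer $k\geq0$ and $t\in\mr$, let
\[
N_k(t):=\rho_k(e^t),\qquad V_k(t):=\me N_k(t),\qquad U(t):=\sum_{r\geq0}\mmp\{S_r\leq t\},
\]
and abbreviate $N:=N_1$ and $V:=V_1$. These functions vanish for $t<0$, and $N_0=V_0=\1_{[0,\infty)}$. We write $(f\ast g)(t):=\int_{[0,\,t]}f(t-y)\dd g(y)$. Sorting the boxes of level $k$ by their first letter gives
\begin{equation}\label{branch}
N_k(t)=\sum_{r\geq1}N_{k-1}^{(r)}(t-T_r),\quad k\in\mn,
\end{equation}
where the $N_{k-1}^{(r)}$ are copies of $N_{k-1}$, independent of each other and of $(W_r)_{r\in\mn}$. In particular, $V_k=V_{k-1}\ast V$ is the $k$th convolution power of $V$.

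The fluctuations of $N_k(t)$ turn out to be those of
\[
M_k(t):=\sum_{r\geq1}(1-\xi_r/\mu)V_{k-1}(t-S_{r-1}).
\]
In what follows $t$ tends to infinity along an arbitrary sequence.

\begin{thm}\label{thm:lin}
Let integers $k=k(t)$ satisfy $k\to\infty$ and $k=o(t)$. Then
\[
\me|N_k(t)-V_k(t)-M_k(t)|=O(V_{k-1}(t)),\quad t\to\infty.
\]
\end{thm}

\begin{thm}\label{thm:clt}
Let positive numbers $j=j(t)$ satisfy $j\to\infty$ and $j=o(t)$. Then, as $t\to\infty$,
\begin{equation}\label{clt}
\Bigg(\frac{M_{\lfloor ju\rfloor}(t)}{(\sigma^2\mu^{-3}t/j)^{1/2}\,V_{\lfloor ju\rfloor-1}(t)}\Bigg)_{u>0}\fdd\Bigg(\int_{[0,\,\infty)}e^{-uy}\dd B(y)\Bigg)_{u>0}.
\end{equation}
\end{thm}

Section \ref{sec:aux} contains three lemmas. Theorems \ref{thm:lin} and \ref{thm:clt} are proved in Sections \ref{sec:lin} and \ref{sec:clt}. In Section \ref{sec:final} we return to the balls and derive the main results.

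\section{Auxiliary tools}\label{sec:aux}

For $t\geq0$, let $\nu(t):=\inf\{r\in\mn:S_r>t\}$, so that $\me\nu(t)=U(t)$. Wald's identity states that $\me S_{\nu(t)}=\mu U(t)$. Lorden's inequality \cite[Theorem 1]{Lorden}, valid for lattice and nonlattice distributions alike, states that $\me S_{\nu(t)}-t\leq\me\xi_1^2/\mu$. By the former, $U(t)\geq t/\mu$ for all real $t$, whence $V(t)=\me U(t-\eta_1)\geq(t-\me\eta_1)/\mu$. Thus, with $c:=\max(\me\xi_1^2/\mu^2,\me\eta_1/\mu)$,
\begin{equation}\label{lorden}
t/\mu-c\leq V(t)\leq U(t)\leq t/\mu+c,\quad t\geq0.
\end{equation}

For $k\in\mn$ and $t\geq 0$, put
\[
U_k(t):=(U\ast V_{k-1})(t)=\me\sum_{r\geq1}V_{k-1}(t-S_{r-1}),\qquad
J_k(t):=\int_0^tV_{k-1}(y)\dd y=\int_{[0,\,t]}(t-y)\dd V_{k-1}(y).
\]
The next lemma is the key to the whole argument.

\begin{lemma}\label{lem:ratio}
Let $a:=7c\mu$. For all $k\in\mn$ and $t\geq0$, each of the numbers $J_k(t)$, $\mu V_k(t)$ and $\mu U_k(t)$ lies between $(t/k-a)V_{k-1}(t)$ and $(t/k+a)V_{k-1}(t)$. In particular, $V_0(t),\ldots,V_k(t)$ are positive if $t>ak$.
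\end{lemma}

\begin{proof}
Convolving \eqref{lorden} with $V_{k-1}$ shows that $\mu V_k(t)$ and $\mu U_k(t)$ differ from $J_k(t)$ by at most $c\mu V_{k-1}(t)$. So it is enough to prove that
\begin{equation}\label{sym}
|kJ_k(t)-tV_{k-1}(t)|\leq6c\mu(k-1)V_{k-1}(t).
\end{equation}
Both sides vanish for $k=1$. Let $k\geq2$. For $y_1,\ldots,y_{k-1}\geq0$ and $z:=t-y_1-\cdots-y_{k-1}$ we have
\[
kz-t=\sum_{i=1}^{k-1}(z-y_i).
\]
Integrate this identity over the simplex $\{z\geq0\}$ with respect to $\dd V(y_1)\cdots\dd V(y_{k-1})$. By symmetry, all terms on the right have the same integral. Integrating the first of them in $y_1$ before the other variables, we obtain
\[
kJ_k(t)-tV_{k-1}(t)=(k-1)(H\ast V_{k-2})(t),
\]
where
\[
H(x):=\int_{[0,\,x]}(x-2y)\dd V(y)=2\int_0^xV(y)\dd y-xV(x),\quad x\geq0.
\]
If $x\leq2c\mu$, the first expression gives $|H(x)|\leq xV(x)\leq2c\mu V(x)$. If $x>2c\mu$, then $V(x)\geq x/(2\mu)$ by \eqref{lorden}, and the second expression together with \eqref{lorden} gives $|H(x)|\leq3cx\leq6c\mu V(x)$. Hence $|H\ast V_{k-2}|\leq6c\mu V_{k-1}$, which proves \eqref{sym}.
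\end{proof}

\begin{lemma}\label{lem:power}
Let integers $k=k(t)$ satisfy $k\to\infty$ and $k=o(t)$. Then, as $t\to\infty$,
\[
\frac{V_{k-1}(s)}{V_{k-1}(t)}=(1+o(1))\Big(\frac st\Big)^{k(1+o(1))},
\]
where both $o(1)$ terms are uniform in $s\geq t/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ratio}, uniformly in $s\geq t/2$,
\begin{equation}\label{logder}
V_{k-1}(s)/J_k(s)=(1+o(1))k/s.
\end{equation}
The left-hand side is almost everywhere the derivative of the locally absolutely continuous function $\log J_k$. Integration between $t$ and $s$ gives $J_k(s)/J_k(t)=(s/t)^{k(1+o(1))}$. By \eqref{logder} again, $V_{k-1}(s)/V_{k-1}(t)=(1+o(1))(t/s)J_k(s)/J_k(t)$. Since $k\to\infty$, the factor $t/s$ can be absorbed into the power.
\end{proof}

The last lemma concerns the first generation. We shall use twice the following consequence of the orthogonality of martingale differences. If each $w_r$ is a function of $\xi_1,\ldots,\xi_{r-1}$ and $\sum_{r\geq 1}\me w_r^2<\infty$, then
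\begin{equation}\label{orth}
\me\Big(\sum_{r\geq1}(\mu-\xi_r)w_r\Big)^2=\sigma^2\sum_{r\geq1}\me w_r^2.
\end{equation}

\begin{lemma}\label{lem:first}
There is a constant $b$ such that, for all $t\geq0$,
\[
\me|N(t)-V(t)-M_1(t)|\leq4c\quad\text{and}\quad\Var N(t)\leq bU(t).
\]
\end{lemma}

\begin{proof}
Since $M_1(t)=\nu(t)-S_{\nu(t)}/\mu$, we have $N(t)-t/\mu=M_1(t)+R-Q$, where
\[
R:=(S_{\nu(t)}-t)/\mu\geq0\quad\text{and}\quad Q:=\nu(t)-N(t)=\sum_{r\geq1}\1_{\{S_{r-1}\leq t<T_r\}}.
\]
By \eqref{lorden}, $\me R=U(t)-t/\mu\leq c$, $\me Q=U(t)-V(t)\leq2c$ and $|V(t)-t/\mu|\leq c$. This proves the first inequality.

For the second it suffices to bound the second moments of $M_1(t)$, $R$ and $Q$ by multiples of $U(t)$. By \eqref{orth}, $\me M_1(t)^2=\sigma^2\mu^{-2}U(t)$. Next, $\mu^2R^2\leq\xi_{\nu(t)}^2\leq\sum_{r\geq1}\xi_r^2\1_{\{S_{r-1}\leq t\}}$, so that $\me R^2\leq cU(t)$. Finally, given $W_1,\ldots,W_r$, the terms of $Q$ with indices larger than $r$ have total mean $(U-V)(t-S_r)\leq2c$. Expanding the square we get $\me Q^2\leq(1+4c)\me Q\leq(1+4c)U(t)$.
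\end{proof}

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}

By \eqref{branch}, the conditional mean of $N_k(t)$ given $(W_r)_{r\in\mn}$ is
\[
\widehat N_k(t):=\sum_{r\geq1}V_{k-1}(t-T_r)=(N\ast V_{k-1})(t).
\]
Likewise, $V_k=V\ast V_{k-1}$ and $M_k=M_1\ast V_{k-1}$. Hence Lemma \ref{lem:first} yields
\[
\me|\widehat N_k(t)-V_k(t)-M_k(t)|\leq4cV_{k-1}(t),
\]
and it remains to show that $\me(N_k(t)-\widehat N_k(t))^2=O(V_{k-1}(t)^2)$.

For the moment let $k\in\mn$ and $t\geq0$ be arbitrary, and put $D_k(t):=\Var N_k(t)$. The summands in \eqref{branch} are conditionally independent, so that
\begin{equation}\label{rec}
\me(N_k(t)-\widehat N_k(t))^2=(D_{k-1}\ast V)(t)\quad\text{and}\quad D_k(t)=(D_{k-1}\ast V)(t)+\Var\widehat N_k(t).
\end{equation}
Apply the Cauchy--Schwarz inequality to $\widehat N_k-V_k=(N-V)\ast V_{k-1}$ and use Lemma \ref{lem:first}:
\begin{equation}\label{cs}
\Var\widehat N_k(t)\leq V_{k-1}(t)\int_{[0,\,t]}\Var N(t-y)\,\dd V_{k-1}(y)\leq bU_k(t)V_{k-1}(t).
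\end{equation}
We claim that $D_k\leq bU_k\cdot(V_0+\cdots+V_{k-1})$. For $k=1$ this is Lemma \ref{lem:first}. If the claim holds for $k-1$, then, because the $V_i$ are nondecreasing and $U_{k-1}\ast V=U_k$,
\begin{equation}\label{deep}
(D_{k-1}\ast V)(t)\leq bU_k(t)\big(V_0(t)+\cdots+V_{k-2}(t)\big).
\end{equation}
Adding \eqref{cs} proves the claim for $k$. Thus \eqref{deep} holds for all $k\geq2$.

Now let $k=k(t)$ be as in the theorem, and put $q:=\mu/(t/k-a)$, which is positive for large $t$ and tends to $0$. Lemma \ref{lem:ratio} gives $V_{i-1}(t)\leq qV_i(t)$ for $1\leq i\leq k$, and also $qU_k(t)\sim V_{k-1}(t)$. By \eqref{rec} and \eqref{deep},
\[
\me(N_k(t)-\widehat N_k(t))^2\leq bU_k(t)\frac{q}{1-q}V_{k-1}(t)\sim bV_{k-1}(t)^2,
\]
as required. \qed

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

Put $m:=t/(\mu j)$, so that $m\to\infty$, and $\zeta_r:=(\mu-\xi_r)/\sigma$. Fix $u>0$ and let $k:=\lfloor ju\rfloor$. The corresponding coordinate on the left-hand side of \eqref{clt} equals
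\[
X_t(u):=m^{-1/2}\sum_{r\geq1}\zeta_rw_r,\quad\text{where}\quad w_r:=\frac{V_{k-1}(t-S_{r-1})}{V_{k-1}(t)}\in[0,1].
\]
We first show that it can be replaced with $Y_t(u):=m^{-1/2}\sum_{r\geq1}\zeta_re^{-ur/m}$.

By the strong law of large numbers, almost surely $S_{\lceil my\rceil-1}/t\sim y/j$ for all $y>0$. Lemma \ref{lem:power} therefore gives $w_{\lceil my\rceil}\to e^{-uy}$ for all $y>0$, almost surely. The integrals converge as well, for Lemma \ref{lem:ratio} shows that
\[
\me\int_0^\infty w_{\lceil my\rceil}\dd y=\frac{U_k(t)}{mV_{k-1}(t)}\sim\frac{t}{\mu km}=\frac jk~\to~\frac1u=\int_0^\infty e^{-uy}\dd y.
\]
By Scheff\'e's lemma, $w_{\lceil my\rceil}\to e^{-uy}$ in $L^1(\mmp\otimes\dd y)$. By dominated convergence, $e^{-u\lceil my\rceil/m}$ has the same limit in this space. Both functions take values in $[0,1]$, so \eqref{orth} yields
\[
\me(X_t(u)-Y_t(u))^2=\frac1m\sum_{r\geq1}\me(w_r-e^{-ur/m})^2\leq\me\int_0^\infty\big|w_{\lceil my\rceil}-e^{-u\lceil my\rceil/m}\big|\dd y~\to~0.
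\]

It remains to find the limit of $Y_t$. Take real $\alpha_1,\ldots,\alpha_\ell$ and positive $u_1,\ldots,u_\ell$, and put $f(y):=\sum_{i=1}^\ell\alpha_ie^{-u_iy}$. Then
\[
\sum_{i=1}^\ell\alpha_iY_t(u_i)=\sum_{r\geq1}m^{-1/2}f(r/m)\zeta_r.
\]
The coefficients on the right tend to $0$ uniformly in $r$, and the sum of their squares tends to $\int_0^\infty f(y)^2\dd y$. The $\zeta_r$ are independent and identically distributed, with $\log\me e^{{\rm i}z\zeta_1}\sim-z^2/2$ as $z\to0$. Taking characteristic functions, we see that the sum converges weakly to the centered normal law with variance $\int_0^\infty f(y)^2\dd y$. This is the law of $\sum_{i=1}^\ell\alpha_i\int_{[0,\,\infty)}e^{-u_iy}\dd B(y)$, and \eqref{clt} follows by the Cram\'er--Wold device. \qed

\section{Proof of Theorems \ref{thm:IMS} and \ref{thm:all}}\label{sec:final}

Fix $u>0$ and put $t:=\log n$ and $k:=\lfloor j_nu\rfloor$. Then $\me\rho_k(n)=V_k(t)$ and $\me\rho_{k-1}(n)=V_{k-1}(t)$.

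\begin{proof}[Proof of Theorem \ref{thm:all}]
Condition on the weights and consider a box of level $k$ with weight $e^{-y}$. If $y\leq t$, the box is counted in $N_k(t)$, and it is empty with probability $(1-e^{-y})^n\leq\exp(-e^{t-y})\leq e^{y-t}$. If $y>t$, the box is not counted in $N_k(t)$, and it is occupied with probability at most $ne^{-y}=e^{t-y}$. Summing over the boxes and using Fubini's theorem, we get
\[
\me|K_n(k)-N_k(t)|\leq\int_{[0,\,\infty)}e^{-|t-y|}\dd V_k(y)=\int_0^\infty e^{-x}\big(V_k(t+x)-V_k(t-x)\big)\dd x.
\]
By \eqref{lorden}, $V(s+x)-V(s-x)\leq2(x/\mu+c)\1_{\{s+x\geq0\}}$ for $s\in\mr$ and $x\geq0$. Taking $s=t-y$ and integrating with respect to $\dd V_{k-1}(y)$ gives
\[
V_k(t+x)-V_k(t-x)\leq2(x/\mu+c)V_{k-1}(t+x).
\]
By Lemma \ref{lem:power}, for large $n$ and all $x\geq0$,
\[
V_{k-1}(t+x)\leq2(1+x/t)^{2k}V_{k-1}(t)\leq2e^{x/2}V_{k-1}(t).
\]
Hence $\me|K_n(k)-N_k(t)|=O(V_{k-1}(t))$. Together with Theorem \ref{thm:lin} this yields
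\[
\me|K_n(k)-V_k(t)-M_k(t)|=O(V_{k-1}(t))=o\big((t/j_n)^{1/2}V_{k-1}(t)\big).
\]
Since $u>0$ was arbitrary, the result follows from Theorem \ref{thm:clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IMS}]
By Lemma \ref{lem:ratio}, for $t>ak$ and $1\leq i\leq k-1$, the ratio $i\mu V_i(t)/(tV_{i-1}(t))$ lies between $1-ak/t$ and $1+ak/t$. Multiplying over $i$ we obtain
\[
\Big(1-\frac{ak}{t}\Big)^{k-1}\leq\frac{(k-1)!\,\mu^{k-1}V_{k-1}(t)}{t^{k-1}}\leq\Big(1+\frac{ak}{t}\Big)^{k-1}.
\]
Now $k^2=o(t)$, so both bounds tend to $1$. Consequently,
\[
(\sigma^2\mu^{-3}t/j_n)^{1/2}\,V_{k-1}(t)~\sim~\frac{(\sigma^2\mu^{-2k-1}t^{2k-1})^{1/2}}{\lfloor j_n\rfloor^{1/2}(k-1)!},\quad n\to\infty,
\]
and Theorem \ref{thm:IMS} follows from Theorem \ref{thm:all}.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AIM} G. Alsmeyer, A. Iksanov and A. Marynych, \textit{Functional limit theorems for the number of occupied boxes in the Bernoulli sieve}. Stoch. Proc. Appl. \textbf{127} (2017), 995--1017.

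\bibitem{Bertoin} J. Bertoin, \textit{Asymptotic regimes for the occupancy scheme of multiplicative cascades}. Stoch. Proc. Appl. \textbf{118} (2008), 1586--1605.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \textit{Regular variation}. Cambridge University Press, 1987.

\bibitem{BIMR} V. Bohun, A. Iksanov, A. Marynych and B. Rashytov, \textit{Renewal theory for iterated perturbed random walks on a general branching process tree: intermediate generations}. arXiv:2012.03341 (2020).

\bibitem{BI} O. Braganets and A. Iksanov, \textit{On intermediate levels of a nested occupancy scheme in random environment generated by stick-breaking: the case of heavy tails}. Probab. Math. Statist. \textbf{45} (2025), 1--32.

\bibitem{BDI} D. Buraczewski, B. Dovgay and A. Iksanov, \textit{On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking I}. Electron. J. Probab. \textbf{25} (2020), paper no. 123, 24 pp.

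\bibitem{BIM} D. Buraczewski, A. Iksanov and A. Marynych, \textit{Convolution powers of unbounded measures on the positive half-line}. arXiv:2404.04955 (2024).

\bibitem{Gnedin} A.~V. Gnedin, \textit{The Bernoulli sieve}. Bernoulli \textbf{10} (2004), 79--96.

\bibitem{GI} A. Gnedin and A. Iksanov, \textit{On nested infinite occupancy scheme in random environment}. Probab. Theory Relat. Fields \textbf{177} (2020), 855--890.

\bibitem{IK} A. Iksanov and Z. Kabluchko, \textit{Weak convergence of the number of vertices at intermediate levels of random recursive trees}. arXiv:1806.10872 (2018).

\bibitem{IM} A. Iksanov and B. Mallein, \textit{Late levels of nested occupancy scheme in random environment}. Stochastic Models \textbf{38} (2022), 130--166.

\bibitem{IMR} A. Iksanov, A. Marynych and B. Rashytov, \textit{Stable fluctuations of iterated perturbed random walks in intermediate generations of a general branching process tree}. arXiv:2202.07897 (2022).

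\bibitem{IMS} A. Iksanov, A. Marynych and I. Samoilenko, \textit{On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking II}. arXiv:2011.12231 (2020).

\bibitem{Karlin} S. Karlin, \textit{Central limit theorems for certain infinite urn schemes}. J. Math. Mech. \textbf{17} (1967), 373--401.

\bibitem{Lorden} G. Lorden, \textit{On excess over the boundary}. Ann. Math. Statist. \textbf{41} (1970), 520--527.

\end{thebibliography}
\end{document}
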